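\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{fullpage}

\def\eps{{\epsilon}}
\newcommand{\xhdr}[1]{\paragraph{{#1}.}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Plurality Voting with Limited Information:\\ Short Proofs of Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group must choose among $n$ options, one of which is correct, and each member holds a
private signal whose distribution depends on the correct option. Chierichetti and Kleinberg
showed that plurality voting can always identify the correct option, given enough voters.
They also showed that with two signals the worst-case number of voters needed for error
probability $\eta$ is $\Theta(n^3\eps^{-2}\log\eta^{-1})$, where $\eps$ is the least distance
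between the signal distributions of two options.

We give short, self-contained proofs of these results. The lower bound, which allows every
voter her own randomized rule, follows from one change of measure and a sum of squares. The
upper bounds, for two signals and for many, follow from a single voting rule built from a sum
of distances. A variant of this rule shows that $O(n^3\eps^{-2}\log\eta^{-1})$ voters suffice
however many signals there are.
\end{abstract}

\section{Introduction}

\xhdr{Voting as Information Aggregation}
In the tradition of the Condorcet Jury Theorem, voters share a goal and differ only in the
evidence they have seen \cite{ab,fp}. An election is then a statistical procedure, and we can
ask how many voters it takes to reach the right answer. With many options and few kinds of
evidence, it is not obvious that any number is enough. If there are only two possible signals,
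for instance, then voters who each name the most likely option will leave all but two options
without a vote.

\xhdr{A Model with Urns and Colors}
We use the model of Chierichetti and Kleinberg \cite{ck}. There are $n\ge 2$ urns (the options),
and urn $i$ is a known probability distribution $P_i$ on $C$ colors (the signals). We measure
distance by total variation, writing
\[
\|x\|=\tfrac12\sum_{c=1}^C|x_c|,\qquad d_{jk}=\|P_j-P_k\|,\qquad
\eps=\min_{j\ne k}d_{jk}>0 .
\]
With two colors, blue and red, $\eps$ is the smallest gap between two urns' fractions of blue
balls. In general it is half of the $\ell_1$ separation used in \cite{ck} for many colors.

An adversary selects the {\em unknown} urn, and each of $m$ voters draws one ball from it,
independently. A {\em voting scheme} gives each voter a rule for turning her color into a vote
for one urn, using private randomness. The scheme is {\em symmetric} if all the rules are the same.
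Let $V_j$ be the number of votes for urn $j$. The scheme has {\em error at most $\eta$} if, for every
choice $i$ of the unknown urn, with probability at least $1-\eta$ we have $V_i>V_j$ for all
$j\ne i$. Thus ties count as failures, as in \cite{ck}. Breaking them uniformly at random would
change the error by a factor of at most two.

\xhdr{How Many Voters Are Needed?}
Three theorems of \cite{ck} address this question; numbers and comparisons refer to the arXiv
version. With two colors, $O(n^3\eps^{-2}\log\eta^{-1})$ voters suffice (Theorem 2.1 there).
With $C$ colors, $O((C\log C)^2n^3\eps^{-2}\log(n/\eta))$ voters suffice (Theorem 5.1).
The hardest of the three is the lower bound (Theorem 4.2): for equally spaced two-color urns,
every scheme, symmetric or not, needs $\Omega(n^3\eps^{-2}\log\eta^{-1})$ voters. It is proved for
$n\ge120$, $\eps\le\frac1{11(n-1)}$ and $\eta<5^{-2880000}$.
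The correct dependence on $n$ and $C$ for many colors is left open.

\xhdr{Short Proofs: Main Results}
We reprove all three theorems. Section~\ref{sec:upper} obtains both upper bounds from one
symmetric scheme, and without the factor $(C\log C)^2$. Section~\ref{sec:lower} proves the lower
bound on the same instances as \cite{ck}, for all $n\ge2$,
$\eps\le\min(\frac1{16},\frac1{n-1})$ and $\eta\le\frac1{100}$. The two sections are
independent of each other, and the only probabilistic tools they quote are the inequalities of
Markov, Cauchy--Schwarz and Cantelli.

Section~\ref{sec:many} is not needed for these proofs. It improves the many-color upper bound to
$O(n^3\eps^{-2}\log\eta^{-1})$, which settles the dependence on $n$ and $C$ throughout the range of
the lower bound. With three or more colors $\eps$ can exceed $\frac1{n-1}$; the upper bound
still holds there, but we do not claim that it is optimal.

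\xhdr{Short Proofs: Main Techniques}
For the lower bound, let $D_i$ be the expected number of votes for urn $i$ if all balls are blue,
minus the same quantity if all balls are red. Informally, two neighboring urns share a total
expected margin of $\eps(D_{i+1}-D_i)$, and this has to overcome noise of order at least
$\sqrt{|D_i|+|D_{i+1}|}$. So the {\em signed square roots} of the $D_i$ must increase by order
$\eps^{-1}\sqrt{\log\eta^{-1}}$ at every step. Their squares then add up to
$\Omega(n^3\eps^{-2}\log\eta^{-1})$, while $\sum_i|D_i|\le 2m$.

The comparison of margin with noise for neighboring urns comes from \cite{ck}. That proof
first establishes monotonicity and $O(1/n)$ bounds for the average vote probabilities, and finds
a close pair of urns by an induction over logarithmically many scales. It then handles small
variance by a mass-shifting argument, and large variance by quoting an anti-concentration theorem
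of Feller \cite{feller}. Here the square root takes the place of the structural analysis and the
induction. One elementary change of measure takes the place of both variance arguments.

For the upper bounds, we score each urn by a tangent plane to the convex function
$x\mapsto\frac1n\sum_k\|x-P_k\|$. This function has a corner at every urn, and the corners give
the unknown urn a lead of $\eps/n$ in expected score in any dimension. No reduction from many
colors to two is needed, so the landmarks and random scales of \cite{ck} do not appear.

\xhdr{Further Related Work}
The idea of turning a proper scoring rule into vote probabilities, padded with uniformly random
votes, appears in \cite{ck}, where the connection is credited to Bobby Kleinberg. The
representation of scoring rules by tangents to convex functions is classical \cite{savage,gr}.
Rules with a single corner appear in the work of Hartline, Li, Shan and Wu \cite{hlsw}, and the
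sign vectors we use are those of the Scheff\'e test \cite{dl}. Proving lower tail bounds by a change of
measure goes back to Cram\'er \cite{cramer}, and the density we use is a Riesz product; see
also Chatterjee \cite{chatterjee} for lower bounds on fluctuations obtained by perturbing a
measure. Barelli, Bhattacharya and Siga \cite{bbs} characterize when large elections can
aggregate information in the limit. We know of no proof of the lower bound other than that of
\cite{ck}.

\section{An Upper Bound for Any Number of Signals}\label{sec:upper}

We first explain how to turn scores into votes. A {\em score} for urn $j$ is an affine function
$f_j$ from the distributions on colors to $[-1,1]$. Let $e_c$ be the point mass at color $c$.
Given scores $f_1,\ldots,f_n$, a voter who sees color $c$ acts as follows.
\begin{itemize}
\item[1.] She picks an urn $j$ uniformly at random.
\item[2.] With probability $(1+f_j(e_c))/2$ she votes for $j$.
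\item[3.] Otherwise she makes a fresh uniform choice among all $n$ urns and votes for it.
\end{itemize}
Define the {\em lead} of urn $i$ over urn $j$ by $\Delta_i(j)=f_i(P_i)-f_j(P_i)$.

\begin{lemma}\label{lem:votes}
If $i$ is the unknown urn and $\Delta_i(j)>0$, then
$\Pr[V_j\ge V_i]\le\exp\left(-m\,\Delta_i(j)^2/(32n)\right)$.
\end{lemma}
\begin{proof}
Let $\rho$ be the probability that a voter reaches step 3; it is positive because $f_j(P_i)<1$.
Since the scores are affine, she votes for urn $k$ with probability
$q_k=\frac1n\bigl(\frac{1+f_k(P_i)}2+\rho\bigr)$. Hence $0<q_j<q_i\le\frac2n$ and
$q_i-q_j=\frac{\Delta_i(j)}{2n}$. Markov's inequality, with $z=\sqrt{q_i/q_j}>1$, gives
\[
\Pr[V_j\ge V_i]\le E\left[z^{V_j-V_i}\right]=\bigl(1-(\sqrt{q_i}-\sqrt{q_j})^2\bigr)^m,
\]
and $(\sqrt{q_i}-\sqrt{q_j})^2\ge(q_i-q_j)^2/(4q_i)\ge\Delta_i(j)^2/(32n)$.
\end{proof}

We now choose the scores. Let $u_{jk}$ be the vector with entries
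$\frac12\sgn(P_j(c)-P_k(c))$, where $\sgn 0=0$, and let
$\ell_{jk}(x)=\langle u_{jk},\,x-P_k\rangle$. For every distribution $x$ on colors,
\begin{equation}\label{eq:ell}
|\ell_{jk}(x)|\le\|x-P_k\|\le1,\qquad \ell_{jk}(P_j)=d_{jk},\qquad \ell_{jj}(x)=0 .
\end{equation}
So $f_j=\frac1n\sum_k\ell_{jk}$ is a score, and
\begin{equation}\label{eq:lead}
\Delta_i(j)=\frac1n\sum_{k=1}^n\bigl(d_{ik}-\ell_{jk}(P_i)\bigr)\ge\frac{d_{ij}}n ,
\end{equation}
because every term is non-negative and the term $k=j$ equals $d_{ij}$.

\begin{theorem}\label{thm:upper}
Let $0<\eta<1$. For any number of colors, the scheme above has error at most $\eta$ if
$m\ge32\,n^3\eps^{-2}\ln(n/\eta)$. For two colors, it has error at most $\eta$ if
$m\ge32\,n^3\eps^{-2}\ln(3/\eta)$.
\end{theorem}
\begin{proof}
Let $i$ be the unknown urn. By Lemma~\ref{lem:votes} and (\ref{eq:lead}), the probability of failure is at most
\[
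\sum_{j\ne i}\exp\left(-\frac{m\,d_{ij}^2}{32n^3}\right).
\]
In the first case each term is at most $\eta/n$. In the second, number the urns by increasing
fraction of blue balls. Then $d_{ij}\ge|i-j|\eps$, and the sum is at most
$2\sum_{r\ge1}(\eta/3)^{r^2}\le\eta$.
\end{proof}

\section{A Tight Lower Bound for Two Signals}\label{sec:lower}

For $n\ge2$ and $0<\eps\le\frac1{n-1}$, let $\mathcal I(n,\eps)$ be the two-color instance of \cite{ck} in
which urn $i$ has a fraction
\[
p_i=\tfrac12+\left(i-\tfrac{n+1}2\right)\eps
\]
of blue balls. Throughout this section $0<\eta\le\frac1{100}$ and $L=\ln\eta^{-1}$, so $L>4$.

Our first lemma says that a reliable majority needs a margin that is large compared to its noise.
The proof uses Cantelli's inequality, the one-sided form of Chebyshev's: if $\var[Y]\le v$ and
$a>0$, then $\Pr[Y\ge E[Y]+a]\le v/(v+a^2)$.

\begin{lemma}\label{lem:margin}
Let $X=X_1+\cdots+X_m$ have mean $\mu$ and variance $\sigma^2$, where the $X_t$ are independent and
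take values in $\{-1,0,1\}$. If $\Pr[X\le0]\le\eta$, then
$\mu>\frac16\min\bigl(\sigma^2,\sigma\sqrt L\bigr)$.
\end{lemma}
\begin{proof}
If $\sigma=0$ then $X$ is a positive constant and we are done. Otherwise, put $w=\min(\sigma,\sqrt L)$,
$\lambda=\frac w{2\sigma}\le\frac12$ and $Y_t=X_t-E[X_t]$. Each factor of
\[
Z=\prod_{t=1}^m(1-\lambda Y_t)
\]
lies in $[0,2]$ and has mean $1$. So $Z$ is the density of a probability measure $Q$ under which the
$X_t$ are still independent, with $E_Q[Y_t]=-\lambda\var[X_t]$ and $E_Q[Y_t^2]\le2\var[X_t]$.
Summing over $t$,
\[
E_Q[X]=\mu-\lambda\sigma^2=\mu-\tfrac12w\sigma,\qquad \var_Q[X]\le2\sigma^2 .
\]
Also $E[Z^2]=\prod_t(1+\lambda^2\var[X_t])\le e^{w^2/4}\le\eta^{-1/4}$, so by Cauchy--Schwarz,
\[
Q[X\le0]\le\sqrt{\eta\,E[Z^2]}\le\eta^{3/8}<\tfrac2{11}.
\]
As $X$ is an integer, $Q[X\ge1]>\frac9{11}$. Cantelli's inequality, on the other hand, gives
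$Q[X\ge E_Q[X]+\frac23\sigma]\le\frac9{11}$. Therefore $E_Q[X]+\frac23\sigma>1$, that is,
\[
\mu>\tfrac16w\sigma+1-\tfrac13(2-w)\sigma .
\]
Finally $(2-w)\sigma\le1$, since either $w=\sigma$ or $w=\sqrt L>2$. Hence $\mu>\frac16w\sigma$.
\end{proof}

Now fix any scheme for $\mathcal I(n,\eps)$ with $m$ voters and error at most $\eta$. Let $B_{i,t}$ and
$R_{i,t}$ be the probabilities that voter $t$ votes for urn $i$ after drawing blue and red,
respectively. Define
\[
D_i=\sum_{t=1}^m(B_{i,t}-R_{i,t}),\qquad x_i=\sgn(D_i)\sqrt{|D_i|}.
\]
Each voter casts one vote whichever color she sees, so
\begin{equation}\label{eq:budget}
\sum_{i=1}^nx_i^2=\sum_{i=1}^n|D_i|\le2m .
\end{equation}
The next lemma shows that the $x_i$ must nevertheless be spread far apart.

\begin{lemma}\label{lem:step}
If $\eps\le\frac1{16}$ and $p_i,p_{i+1}\in[\frac14,\frac34]$, then
$x_{i+1}-x_i>\eps^{-1}\sqrt{L/96}$.
\end{lemma}
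\begin{proof}
Write $j=i+1$ and $S=|D_i|+|D_j|$. When balls are blue with probability $p$, we have
$E[V_k]=\sum_tR_{k,t}+pD_k$ for each urn $k$. So if $\mu_i$ is the mean of $V_i-V_j$ when the unknown
urn is $i$, and $\mu_j$ is the mean of $V_j-V_i$ when it is $j$, then
\[
\mu_i+\mu_j=\eps(D_j-D_i).
\]

Next we bound the variance, for $p\in\{p_i,p_j\}$. The indicator that voter $t$ votes for urn $k$ has
mean $q=pB+(1-p)R$, where $B=B_{k,t}$ and $R=R_{k,t}$. Its variance is
\[
q(1-q)\ge p(1-p)\bigl(B(1-R)+R(1-B)\bigr)\ge\tfrac3{16}|B-R| .
\]
A voter cannot vote for both $i$ and $j$, so these two indicators have non-positive covariance.
Summing over the voters gives $\var[V_i-V_j]\ge\frac3{16}S$.

We apply Lemma~\ref{lem:margin} to $V_i-V_j$ under urn $i$ and to $V_j-V_i$ under urn $j$, and add:
\[
\eps(D_j-D_i)>\min\left(S/16,\ \sqrt{SL/48}\right).
\]
The left side is at most $\eps S\le S/16$, so it must exceed $\sqrt{SL/48}$. In particular $S>0$ and
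$x_j>x_i$. Since $D_k=x_k|x_k|$, we conclude that
\[
\eps^{-1}\sqrt{SL/48}<D_j-D_i\le(x_j-x_i)(|x_i|+|x_j|)\le(x_j-x_i)\sqrt{2S},
\]
where the middle inequality is an equality unless $x_i<0<x_j$, when it reads
$x_i^2+x_j^2\le(|x_i|+|x_j|)^2$. Dividing by $\sqrt{2S}$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $\eps\le\min(\frac1{16},\frac1{n-1})$ and $\eta\le\frac1{100}$. Every voting scheme for
$\mathcal I(n,\eps)$, symmetric or not, that has error at most $\eta$ uses at least
$10^{-5}\,n^3\eps^{-2}\ln\eta^{-1}$ voters.
\end{theorem}
\begin{proof}
The urns with $p_i\in[\frac14,\frac34]$ form a block of $k$ consecutive indices. The block contains
the two urns nearest to $\frac12$, and every $i$ with $|i-\frac{n+1}2|\le\frac{n-1}4$. Hence
$k\ge\max(2,\frac n2-1)\ge\frac n3$. By (\ref{eq:budget}) and Lemma~\ref{lem:step}, with all sums
taken over the block,
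\[
2m\ge\sum_ix_i^2\ge\frac1k\sum_{i<j}(x_j-x_i)^2\ge\frac L{96\eps^2}\cdot\frac1k\sum_{i<j}(j-i)^2
=\frac L{96\eps^2}\cdot\frac{k^3-k}{12}.
\]
The theorem follows from $k^3-k\ge\frac34k^3\ge n^3/36$.
\end{proof}

For $n\ge17$ the theorem covers every $\eps\le\frac1{n-1}$. In particular, urns with blue fractions
$0,\frac1{n-1},\ldots,1$ need $\Theta(n^5\log\eta^{-1})$ voters.

\section{A Tight Upper Bound for Many Signals}\label{sec:many}

The factor $\ln n$ in Theorem~\ref{thm:upper} arises because, with many colors, the unknown urn
may have many competitors at distance $\eps$. We remove it by replacing each distance with a
strictly convex function of the distance. For $d\ge0$ let
\[
\psi(d)=d-\eps\ln\left(1+\frac d\eps\right),\qquad\text{so that}\qquad
\psi'(d)=\frac d{d+\eps},\qquad\psi''(d)=\frac\eps{(d+\eps)^2}.
\]
With $\ell_{jk}$ as in Section~\ref{sec:upper}, define
\[
F_{jk}(x)=\psi(d_{jk})+\psi'(d_{jk})\bigl(\ell_{jk}(x)-d_{jk}\bigr),\qquad
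f_j=\frac1n\sum_{k=1}^nF_{jk}.
\]
Since $\psi$ is increasing and convex, (\ref{eq:ell}) gives $F_{jk}(x)\le\psi(\|x-P_k\|)\le1$, and
$F_{jk}(P_j)=\psi(d_{jk})$. We also have $F_{jk}(x)\ge-1$, because $\psi\ge0$, $0\le\psi'\le1$ and
$\ell_{jk}(x)-d_{jk}=\langle u_{jk},x-P_j\rangle\ge-1$. Thus the $f_j$ are scores. Fixing the unknown
urn $i$, we can write its leads as
\begin{equation}\label{eq:g}
\Delta_i(j)=\frac1n\sum_{k=1}^ng_{jk},\qquad\text{where}\quad g_{jk}=\psi(d_{ik})-F_{jk}(P_i)\ge0 .
\end{equation}
The gain over (\ref{eq:lead}) is that every pair of competitors now contributes to the leads.

\begin{lemma}\label{lem:pair}
For all $j,k\ne i$, including $j=k$, we have $g_{jk}+g_{kj}\ge\eps/9$.
\end{lemma}
\begin{proof}
Since $u_{kj}=-u_{jk}$, the function $\ell_{jk}+\ell_{kj}$ is the constant $d_{jk}$. So
$F_{jk}+F_{kj}$ is the constant $h(d_{jk})$, where $h(d)=2\psi(d)-d\,\psi'(d)$. The function $h$ is
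increasing, as $h'(d)=d^2/(d+\eps)^2$. Let $a=(d_{ij}+d_{ik})/2$; then $a\ge\eps$ and $d_{jk}\le2a$.
By the convexity of $\psi$,
\[
g_{jk}+g_{kj}=\psi(d_{ij})+\psi(d_{ik})-h(d_{jk})\ge2\psi(a)-h(2a)
=2\bigl(\psi(a)-\psi(2a)+a\,\psi'(2a)\bigr).
\]
By Taylor's theorem the last expression equals $a^2\psi''(\xi)$ for some $\xi\in[a,2a]$. This is at
least $\eps a^2/(2a+\eps)^2\ge\eps/9$.
\end{proof}

\begin{theorem}\label{thm:many}
Let $0<\eta<1$. For any number of colors, the symmetric scheme with these scores has error at most
$\eta$ if $m\ge32\cdot18^2\,n^3\eps^{-2}\ln(2/\eta)$.
\end{theorem}
\begin{proof}
Let $J$ consist of the $r$ urns $j\ne i$ with the smallest values of $\Delta_i(j)$. By (\ref{eq:g}) and
Lemma~\ref{lem:pair},
\[
\sum_{j\in J}\Delta_i(j)\ge\frac1n\sum_{j,k\in J}g_{jk}\ge\frac{r^2\eps}{18n}.
\]
So the $r$-th smallest lead is at least $r\eps/(18n)$. By Lemma~\ref{lem:votes}, the probability of
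failure is at most $\sum_{r\ge1}(\eta/2)^{r^2}\le\eta$.
\end{proof}

Theorem~\ref{thm:lower} applies to any $C\ge2$, since we may add colors that never occur. Hence for all
$n,C\ge2$, $\eps\le\min(\frac1{16},\frac1{n-1})$ and $\eta\le\frac1{100}$, the worst-case number of
voters is $\Theta(n^3\eps^{-2}\log\eta^{-1})$, with absolute implied constants.

\end{document}
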